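\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\camo}[1]{{\mathcal{C}_{#1}}}
\newcommand{\slgrp}{{\mathrm{SL}}}
\newcommand{\glgrp}{{\mathrm{GL}}}
\newcommand{\saut}{{\mathrm{SAut}}}
\newcommand{\VF}{{\mathrm{VF}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\lie}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}

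\title{The Algebraic Density Property for flexible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A flexible affine manifold of dimension at least two has the algebraic density property as soon as the first integrals of its complete polynomial vector fields generate its coordinate ring. This applies to every flexible manifold with a non-trivial $\slgrp_2$-action, in particular to Calogero--Moser spaces with any number of inner degrees of freedom, and to every flexible surface. Flexibility alone is not enough: we construct a flexible affine fourfold without the algebraic density property.
\end{abstract}

\maketitle

\section{Introduction}

Calogero--Moser spaces are completed phase spaces of integrable systems of $n$ particles on a line. Allowing the particles to carry $k$ inner degrees of freedom leads to the following family.

\begin{definition}
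For $n,k \geq 1$, the \emph{Calogero--Moser space} $\camo{n,k}$ is
\[
\camo{n,k} := \{ (X,Y,v,w) \;:\; [X,Y] + \id = vw \} \,/\!/\, \glgrp_n(\CC).
\]
Here $X, Y$ are $n \times n$ matrices, $v$ is an $n \times k$ matrix, $w$ is a $k \times n$ matrix, and $G \cdot (X,Y,v,w) = (GXG^{-1}, GYG^{-1}, Gv, wG^{-1})$.
\end{definition}

The action is free, and $\camo{n,k}$ is a smooth irreducible affine symplectic variety of dimension $2nk$, see \cite{wilson} for $k=1$ and \cite{CB} in general.

Andrist \cite{And21} proved that $\camo{n,1}$ has the algebraic density property, and Andrist and Huang \cite{AH} treated $\camo{n,2}$. Both proofs combine flexibility with a compatible pair, in the sense of Kaliman and Kutzschebauch \cite{KKcrit}, that comes from an $\slgrp_2$-action. Compatible pairs were extended to compatible tuples in \cite{AFHKS}. Using these, Andrist, Draisma, Freudenburg, Huang and Kutzschebauch \cite{ADFHK} obtained the algebraic density property for those flexible $\slgrp_2$-manifolds whose coordinate ring contains the irreducible representation of dimension two or three. As observed in \cite{And21}, the known flexible affine manifolds of dimension at least two all have the algebraic density property, which raises the question whether this is always so.

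\bigskip

Our first main result, Theorem \ref{thmdens}, needs no compatibility condition. It says that a flexible affine manifold $M$ of dimension at least two has the algebraic density property if and only if $\CC$ and $\CC[M]$ are the only subalgebras of $\CC[M]$ stable under all complete polynomial vector fields, and that this is the case when the first integrals of these fields generate $\CC[M]$. It follows that \emph{every} flexible manifold with a non-trivial $\slgrp_2$-action has the algebraic density property, and so does $\camo{n,k}$ for all $n$ and $k$. The same holds for every smooth flexible surface. This proves the conjecture on homogeneous Gizatullin surfaces made in \cite{And18}; for earlier cases see \cite{KKhyp,Don,AKP}.

Our second main result, Theorem \ref{thmexample}, answers the question above in the negative: there is a smooth flexible affine fourfold without the algebraic density property. We do not know whether such a threefold exists, nor whether our fourfold has the holomorphic density property.

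\smallskip

Section \ref{secflex} collects what we need about flexibility. The criterion is proved in Section \ref{secdens}, and the fourfold is constructed in Section \ref{secexample}.

\section{Flexibility and first integrals}
\label{secflex}

Throughout, $M$ is a smooth irreducible complex affine variety of dimension at least $2$. We write $A = \CC[M]$, and $\VF(M)$ for the Lie algebra of polynomial vector fields, i.e.\ of derivations of $A$. Subalgebras of $A$ contain $\CC$.

We use the following facts about a locally nilpotent derivation $\Theta \neq 0$ of $A$, see \cite{LND}. Its kernel is algebraically closed in $A$ and has transcendence degree $\dim M - 1$. There is an $s \in A$ with $\Theta^2 s = 0 \neq \Theta s$, and then $A \subset K[s]$, where $K$ is the fraction field of $\ker \Theta$.

\begin{definition}[\cite{A-Z}]
The manifold $M$ is \emph{flexible} if the values of the locally nilpotent derivations span every tangent space. The group generated by the flows of these derivations is denoted by $\saut(M)$.
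\end{definition}

\begin{theorem}[{\cite[Theorem 0.1 and Section 4]{A-Z}}]
\label{thmflex}
If $M$ is flexible, then $\saut(M)$ acts $m$-transitively on $M$ for all $m$, and the stabilizer of any point $x$ acts on $T_xM$ as the full group $\slgrp(T_xM)$.
\end{theorem}

\begin{lemma}
\label{lemsub}
Let $M$ be flexible and let $R \neq \CC$ be an $\saut(M)$-invariant subalgebra of $A$.
\begin{enumerate}
\item No non-zero $V \in \VF(M)$ annihilates $R$.
\item If $R$ contains a non-zero ideal of $A$, then $R = A$.
\item If $A$ is integral over $R$, then $R = A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\{d_x r : r \in R\}$ is non-zero for some $x$. By Theorem \ref{thmflex} it equals $T_x^\ast M$ for every $x$.

(2) The largest ideal of $A$ contained in $R$ is non-zero and invariant. By transitivity it has no zeros.

(3) The algebra $R$ is finitely generated by the Artin--Tate lemma, and it separates points by $2$-transitivity. So the finite extension $R \subset A$ is birational, its conductor is non-zero, and (2) applies.
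\end{proof}

\begin{definition}
The \emph{Derksen invariant} $\mathcal{D}(M)$ is the subalgebra of $A$ generated by the kernels of all non-zero locally nilpotent derivations. We denote by $\mathcal{I}(M) \supset \mathcal{D}(M)$ the subalgebra generated by the kernels of all non-zero complete polynomial vector fields. Here, \emph{complete} means that the holomorphic flow exists for all complex times.
\end{definition}

For flexible $M$, both algebras satisfy the hypothesis of Lemma \ref{lemsub}. The first part of the next proposition is due to Popov \cite{popov}.

\begin{proposition}
\label{propderksen}
We have $\mathcal{D}(M) = A$ in each of the following cases.
\begin{enumerate}
\item $\slgrp_2(\CC)$ acts algebraically and non-trivially on $M$.
\item $M$ is a flexible surface.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every $\CC^+$-subgroup of $\slgrp_2(\CC)$ acts non-trivially. The ring $A$ is a sum of irreducible representations, and each of them is spanned by the translates of a highest weight vector. Every such translate is fixed by a $\CC^+$-subgroup.

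(2) Take locally nilpotent derivations $\Theta_1, \Theta_2$ that are independent at some point, and non-constant $x_i \in \ker \Theta_i$. Then $\Theta_1 x_2 \neq 0 \neq \Theta_2 x_1$, so $x_1, x_2$ are algebraically independent. Let $R \subset A$ be the integral closure of $\CC[x_1,x_2]$ in $\CC(M)$. By Lemma \ref{lemsub}(3), applied to $\mathcal{D}(M)$, it suffices to show that $R = A$.

If not, the normal affine domain $R$ has a prime of height one whose valuation $v$ is negative on some element of $A$. The residue field of $v$ has transcendence degree one and is algebraic over the residues of $x_1, x_2$. So one of these, say that of $x_1$, is transcendental. Then $v$ is trivial on $\CC(x_1)$, hence on the fraction field $K$ of $\ker \Theta_1$. From $A \subset K[s]$ we get $v(s) < 0$. But $x_2 \in K[s]$ has positive degree, so $v(x_2) < 0$, contradicting $x_2 \in R$.
\end{proof}

For $k = 1, 2$, the next statement was deduced in \cite{And21,AH} from transitivity theorems. The following argument does not need them.

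\begin{proposition}
\label{propcamo}
The space $\camo{n,k}$ is flexible for all $n, k \geq 1$, and it carries a non-trivial $\slgrp_2(\CC)$-action.
\end{proposition}

\begin{proof}
The group $\slgrp_2(\CC)$ acts linearly on the pair $(X,Y)$. It preserves $[X,Y]$ and the symplectic form, and it acts non-trivially on $(\tr X, \tr Y)$. Consider the functions
\begin{equation}
\label{eqham}
\tr T^j \quad \text{and} \quad \tr(E w T^j v),
\end{equation}
where $j \geq 0$, $T = sX + tY$ with $(s,t) \in \CC^2 \setminus \{0\}$, and $E$ is a $k \times k$ matrix with $E^2 = 0$. Their Hamiltonian vector fields are locally nilpotent. To see this, we may assume $T = X$. The field of $\tr X^j$ annihilates $X, v, w$ and sends $Y$ to a polynomial in $X$. The field of $\tr(EwX^jv)$ acts by
\[
X \mapsto 0, \qquad v \mapsto \pm X^j v E \mapsto 0, \qquad w \mapsto \mp E w X^j \mapsto 0,
\]
and sends $Y$ to a polynomial in $X, v, w$.

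It remains to show that the functions \eqref{eqham} generate $\CC[\camo{n,k}]$. Then their differentials span each cotangent space, so their Hamiltonian fields span each tangent space. Let $B$ be the algebra they generate. The matrices $E$ span $\mathfrak{sl}_k$, and $\tr(wT^jv) = \tr(T^j([X,Y] + \id)) = \tr T^j$. So $B$ contains all entries of $wT^jv$.

By classical invariant theory, $\CC[\camo{n,k}]$ is generated by $\tr W$ and the entries of $wWv$, where $W$ runs through the words in $X, Y$. Since $[X,Y] = vw - \id$, swapping two adjacent letters of $W$ changes these generators by polynomials in generators belonging to shorter words. The sum of all rearrangements of $W$ is a linear combination of powers $T^j$. By induction on the length of $W$, all generators lie in $B$.
\end{proof}

\section{Density property}
\label{secdens}

\begin{definition}[\cite{Varolin}]
The manifold $M$ has the \emph{algebraic density property} if $\VF(M)$ is generated, as a Lie algebra, by complete polynomial vector fields.
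\end{definition}

This implies the density property, and hence the Anders\'en--Lempert approximation theorem for $M$, see the survey \cite{FK}.

\begin{definition}
An \emph{overshear} is a vector field $g \Theta$, where $\Theta$ is a locally nilpotent derivation and $g \in A$ satisfies $\Theta^2 g = 0$. We include the case $\Theta g = 0$.
\end{definition}

Overshears are complete, since they are affine-linear along the orbits of $\Theta$. Likewise, $gV$ is complete whenever $V$ is complete and $Vg = 0$.

The criteria in \cite{KKcrit,AFHKS} rest on a difference of two brackets. They require a function that is annihilated by one vector field and has degree one with respect to another. The following variant uses double brackets and requires nothing of the second vector field.

\begin{lemma}
\label{lemidentity}
Let $\Theta, V \in \VF(M)$ and $a, f \in A$ with $\Theta f = 0$. Then
\[
[f\Theta, [a\Theta, V]] - [\Theta, [fa\Theta, V]] = \Theta(a) \, V(f) \, \Theta .
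\]
\end{lemma}

\begin{proof}
Put $W = [a\Theta, V]$. Then $W(f) = a\,\Theta(V(f))$ and $[fa\Theta, V] = fW - aV(f)\Theta$. Hence
\begin{align*}
[f\Theta, W] &= f[\Theta, W] - a\,\Theta(V(f))\,\Theta, \\
[\Theta, [fa\Theta, V]] &= f[\Theta, W] - \Theta(aV(f))\,\Theta .
\end{align*}
Subtract the second line from the first.
\end{proof}

The point is that the right-hand side is $A$-linear in $V$. We will combine such operators into scalar ones by means of a central polynomial. The idea of recovering functions from a Lie algebra of vector fields through central polynomials is due to Razmyslov \cite{Raz}.

\begin{theorem}[Formanek \cite{For}, Razmyslov \cite{Raz}]
\label{thmcentral}
For every $m$ there is a multilinear polynomial in non-commuting variables whose values on complex $m \times m$ matrices are scalar matrices, not all zero.
\end{theorem}

\begin{proposition}
\label{propmult}
Let $M$ be flexible, and let $\lie \subset \VF(M)$ be a Lie subalgebra containing all overshears. Then
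\[
R := \{ r \in A \;:\; r \lie \subset \lie \}
\]
is a subalgebra different from $\CC$ that is stable under $\lie$ and $\saut(M)$. If $R = A$, then $\lie = \VF(M)$.
\end{proposition}

\begin{proof}
Clearly $R$ is a subalgebra. For $r \in R$ and $V, W \in \lie$ we have $V(r) W = [V, rW] - r[V,W] \in \lie$. Thus $R$ is stable under $\lie$, in particular under all locally nilpotent derivations, and hence under their flows. If $R = A$, then $\lie$ is an $A$-submodule of $\VF(M)$ that spans every tangent space, and $\lie = \VF(M)$ by Nakayama's lemma.

We have to find a non-constant element of $R$. Let $\mathcal{N}$ be the set of all endomorphisms of the tangent bundle of the form
\[
N(V) = \Theta(a) V(f) \Theta, \qquad \Theta \neq 0 \text{ locally nilpotent}, \quad \Theta f = \Theta^2 a = 0 .
\]
The fields $\Theta, f\Theta, a\Theta, fa\Theta$ are overshears, so $N(\lie) \subset \lie$ by Lemma \ref{lemidentity}. The set $\mathcal{N}$ is invariant under conjugation by $\saut(M)$. Also $gN \in \mathcal{N}$ for $g \in \ker \Theta$, as one sees by replacing $a$ with $ga$.

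Choose $N \in \mathcal{N}$ and $x \in M$ with $N_x \neq 0$. The endomorphism $N_x$ of $T_xM$ is nilpotent of rank one. By Theorem \ref{thmflex}, the values at $x$ of the elements of $\mathcal{N}$ include non-zero multiples of all off-diagonal matrix units, in any basis. So the values of the non-empty products of elements of $\mathcal{N}$ span $\mathrm{End}(T_xM)$.

Let $P$ be the polynomial from Theorem \ref{thmcentral} for $m = \dim M$. By multilinearity there are such products $B_1, \dots, B_l$ with
\[
P(B_1, \dots, B_l) = r \cdot \id, \qquad r \in A, \quad r(x) \neq 0 .
\]
This operator preserves $\lie$, so $r \in R$. Let $\Theta$ be the derivation in the first factor of $B_1$, and let $g \in \ker \Theta$ be non-constant. Replacing $B_1$ by $gB_1$ gives $gr \in R$. At least one of $r$ and $gr$ is non-constant.
\end{proof}

\begin{theorem}
\label{thmdens}
Let $M$ be a smooth flexible affine variety of dimension at least $2$.
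\begin{enumerate}
\item $M$ has the algebraic density property if and only if $\CC$ and $\CC[M]$ are the only subalgebras of $\CC[M]$ that are stable under all complete polynomial vector fields.
\item If $\CC[M]$ is integral over $\mathcal{I}(M)$, then $M$ has the algebraic density property.
\item If $\CC[M]$ is integral over $\mathcal{D}(M)$, then the Lie algebra $\VF(M)$ is generated by overshears.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lie$ be generated by the complete polynomial vector fields in (1) and (2), and by the overshears in (3). Let $R$ be as in Proposition \ref{propmult}.

(1) If there are no other stable subalgebras, then $R = A$ and $\lie = \VF(M)$. Conversely, assume $\lie = \VF(M)$ and let $B \neq \CC$ be a stable subalgebra. It is $\saut(M)$-invariant and contains $A \cdot V(b)$ for all $V \in \VF(M)$ and $b \in B$. So $B = A$ by Lemma \ref{lemsub}(2).

(2), (3) By Lemma \ref{lemsub}(3), $A$ equals $\mathcal{I}(M)$ or $\mathcal{D}(M)$, respectively. Since $A$ is finitely generated, there are non-zero vector fields $V_1, \dots, V_l$ with $(\ker V_i) \cdot V_i \subset \lie$ such that $A$ is spanned by the products $g_1 \cdots g_l$ with $g_i \in \ker V_i$. By Lemma \ref{lemsub}(1) we find $r_i \in R$ with $V_i(r_i) \neq 0$. As $R$ is stable under $\lie$, it contains $g_i V_i(r_i)$ for every $g_i \in \ker V_i$. Multiplying these elements, we obtain
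\[
V_1(r_1) \cdots V_l(r_l) \cdot A \subset R .
\]
Hence $R = A$ by Lemma \ref{lemsub}(2), and $\lie = \VF(M)$.
\end{proof}

The conclusion of (3) is called the algebraic overshear density property in \cite{AK}.

\begin{cor}
\label{cordens}
The following manifolds have the algebraic density property. In the first three cases, overshears suffice as generators.
\begin{enumerate}
\item Every smooth flexible affine variety with a non-trivial algebraic $\slgrp_2(\CC)$-action.
\item The Calogero--Moser spaces $\camo{n,k}$ for all $n, k \geq 1$.
\item Every smooth flexible affine surface.
\item Every smooth hypersurface $\{uv = f(x)\} \subset \CC^2 \times N$, where $N$ is a smooth flexible affine variety and $f \in \CC[N]$ is non-constant.
\end{enumerate}
\end{cor}

\begin{proof}
For (1)--(3), combine Theorem \ref{thmdens}(3) with Propositions \ref{propderksen} and \ref{propcamo}. The hypersurface in (4) is flexible by \cite{AKZ}. Let $\Theta \neq 0$ be a locally nilpotent derivation of $\CC[N]$. The complete fields $u\partial_u - v\partial_v$, $\; u\Theta + \Theta(f)\partial_v$ and $v\Theta + \Theta(f)\partial_u$ annihilate $\CC[N]$, $u$ and $v$, respectively. So Theorem \ref{thmdens}(2) applies.
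\end{proof}

\begin{remark}
Case (4) with $N = \CC^m$ is due to Kaliman and Kutzschebauch \cite{KKhyp}. Case (3) proves the conjecture in \cite{And18} that a Gizatullin surface with a transitive group of algebraic automorphisms has the algebraic density property. Indeed, apart from $\CC \times \CC^\ast$, where the property is known, a Gizatullin surface carries two locally nilpotent derivations that are independent at some point. If it is homogeneous, it is therefore smooth and flexible.
\end{remark}

\section{Example: a flexible manifold without the algebraic density property}
\label{secexample}

We now show that the obstruction in Theorem \ref{thmdens}(1) does occur. The example is built from a net of plane quartics with one base point. Let $z = (z_1,z_2,z_3)$, $p = [0:0:1] \in \PP^2$, and
\[
P_1 = z_1 z_2 z_3^2 + z_1^4 + z_2^4 .
\]
The only singularity of $\{P_1 = 0\}$ is a node at $p$, so $P_1$ is irreducible.

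\begin{lemma}
\label{lemnet}
General quartic forms $P_0, P_2$ vanishing at $p$ have the following properties.
\begin{enumerate}
\item Every non-zero linear combination of $P_0, P_1, P_2$ is irreducible.
\item All curves of the pencil spanned by $P_1, P_2$ have at worst nodes.
\item The set $Z = \{P_1 = P_2 = 0\} \subset \PP^2$ consists of $p$, where the intersection number is $2$, and of $14$ transversal intersections.
\item $P_0$ has no zero on $Z \setminus \{p\}$, and $dP_0, dP_2$ are independent at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quartics through $p$ form a $\PP^{13}$. The reducible ones form a closed subset of dimension $10$. Those with a singularity other than a node form a closed subset of dimension at most $11$, because such a singularity imposes four conditions at a given point other than $p$, and three at $p$. Neither subset contains $P_1$. Project from $P_1$ to $\PP^{12}$. A general line misses the image of the first subset and a general point misses the image of the second, which gives (1) and (2). Statement (3) follows from the theorems of Bertini and B\'ezout, and (4) is clear.
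\end{proof}

Fix such $P_0, P_2$. For the rest of the paper,
\[
M := \{ (z,a,b) \in \CC^3 \times \CC^2 : P_0(z) + aP_1(z) + bP_2(z) = 0, \; (z_1,z_2) \neq (0,0) \} .
\]
The group $\CC^\ast$ acts on $M$ by scaling $z$. This grades $A = \CC[M] = \bigoplus_{j \in \ZZ} A_j$ by \emph{weight}, with $z_i \in A_1$ and $a, b \in A_0$. A vector field has weight $e$ if it maps each $A_j$ to $A_{j+e}$.

\begin{theorem}
\label{thmexample}
The variety $M$ is a smooth flexible affine fourfold. Every complete polynomial vector field on $M$ is a sum of fields of non-negative weight, and so preserves the proper subalgebra $\bigoplus_{j \geq 0} A_j$ of $A$. In particular, $M$ does not have the algebraic density property.
\end{theorem}

We prepare the proof with four lemmas. Let $\widehat{Z} \subset \CC^3$ be the union of the $15$ lines over $Z$, and let $U = \CC^3 \setminus \widehat{Z}$. By Lemma \ref{lemnet}(4), the projection $\pi(z,a,b) = z$ maps $M$ onto $U$. It is a principal $\CC^+$-bundle for the locally nilpotent derivation
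\[
\Theta = P_1 \frac{\partial}{\partial b} - P_2 \frac{\partial}{\partial a}
\]
of weight $4$, and $\ker \Theta = \CC[U] = \CC[z]$. So $M$ is smooth and irreducible of dimension $4$. With $dz = dz_1 \wedge dz_2 \wedge dz_3$, the form
\[
\omega = \frac{dz \wedge db}{P_1} = - \frac{dz \wedge da}{P_2}
\]
is regular and nowhere zero on $M$. Where $P_1 \neq 0$ we use the coordinates $z$ and $u = b/P_1$, in which $\Theta = \partial/\partial u$ and $\omega = dz \wedge du$. The \emph{degree} of a non-zero $f \in A$ is its degree $d$ in $u$. Its \emph{leading coefficient} $q = \Theta^d f / d!$ lies in $\CC[z]$.

\begin{lemma}
\label{lemaffine}
The variety $M$ is affine and flexible. The ring $A$ is factorial and contains non-zero elements of negative weight.
\end{lemma}

\begin{proof}
The equation of $M$ defines a family $\mathcal{U} \subset \PP^2 \times \CC^2$ of irreducible quartics over $\CC^2$, all of them smooth at $p$. The section $\Sigma = \{p\} \times \CC^2$ is a Cartier divisor of degree one on each fibre. It is therefore ample relative to $\CC^2$, and $\mathcal{U} \setminus \Sigma$ is affine. As a principal $\CC^\ast$-bundle over $\mathcal{U} \setminus \Sigma$, the variety $M$ is affine too. If $A$ had no negative weights, the points $(\lambda z, a, b)$ would converge in $M$ as $\lambda \to 0$, which they do not. Factoriality follows from $\mathrm{Pic}(M) = \mathrm{Pic}(U) = 0$.

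Let $x \in M$ and $z = \pi(x)$. Take $\xi \in \CC^3$ outside the planes spanned by $z$ and a line of $\widehat{Z}$. Let $h$ be the product of linear equations of the planes spanned by $\xi$ and a line of $\widehat{Z}$. Then $h(z) \neq 0$ and $\partial_\xi h = 0$. Over the affine set $\{h \neq 0\} \subset U$ the bundle $\pi$ is trivial, so $\partial_\xi$ lifts to a locally nilpotent derivation of $A[1/h]$. Multiplied by a high power of $h$, it becomes a locally nilpotent derivation of $A$. These derivations and $\Theta$ span $T_xM$.
\end{proof}

The next proof uses the convexity argument known from log canonical thresholds of del Pezzo surfaces of degree one, see \cite{Che}. For log canonical pairs we refer to \cite{KM,Kol}.

\begin{lemma}
\label{lemlc}
Let $f \in A_{-w}$, $w \geq 0$, be non-constant, of degree $d$ and with leading coefficient $q$. Then $d \geq \max(1,4w)$, and $|q|^{-2c/d}$ is integrable over the unit sphere of $\CC^3$ for $0 < c < 1$.
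\end{lemma}

\begin{proof}
We have $d \geq 1$ since $f \notin \CC[z]$. The form $q$ has degree $4d - w$.

\smallskip
\emph{Step 1: $q$ vanishes to order at least $d$ at each $x \in Z$.}
We work in an affine chart of $\PP^2$, viewed as a plane in $\CC^3$. We claim that there are local coordinates $s,t$ centred at $x$ such that, over a punctured neighbourhood of $x$, the bundle $M$ is given by $s y_1 + t y_2 = 1$ and $\Theta$ is a unit times $s \partial_{y_2} - t \partial_{y_1}$.

For $x \neq p$, take $(s,t) = (-P_1/P_0, -P_2/P_0)$ and $(y_1,y_2) = (a,b)$. At $p$, the functions $P_0, P_2$ are local coordinates, and $P_1 = g_0 P_0 + g_2 P_2$ with $g_0(p) = g_2(p) = 0$. By Lemma \ref{lemnet}(3), $(s,t) = (-g_0, P_2)$ are local coordinates as well. The equation of $M$ reads $P_0(1 + a g_0) + P_2(b + a g_2) = 0$, and the claim holds with
\[
y_1 = a, \qquad y_2 = \frac{1 + a g_0}{P_2} = -\frac{b + a g_2}{P_0} .
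\]

On each line $s y_1 + t y_2 = 1$, the function $f$ is the restriction of a unique binary form $F(y_1,y_2)$ of degree $d$. The coefficients of $F$ are holomorphic on the punctured neighbourhood, and extend to $x$ by Hartogs' theorem. Up to a unit, $q = F(-t,s)$, which lies in $(s,t)^d$.

\smallskip
\emph{Step 2: the blow-up.}
Let $\sigma \colon S \to \PP^2$ be the blow-up of the $15$ points of $Z$. Let $E$ be the sum of the exceptional curves, $E_p$ the one over $p$, $H$ the pull-back of a line, and $C = 4H - E$. Then $C^2 = 1$ and $C \cdot H = 4$. Pulling back the curves of the pencil and subtracting $E$ gives divisors of class $C$ that cover $S$; we call them \emph{members}. They are irreducible with at worst nodes, except for the member $\Gamma + E_p$ coming from $P_1$. The latter has normal crossings, $\Gamma$ is smooth and irreducible, and
\[
\Gamma^2 = -2, \qquad \Gamma \cdot E_p = 2, \qquad \Gamma \cdot C = 0, \qquad E_p \cdot C = 1 .
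\]
By Step 1, $\Delta = \frac{1}{d}\sigma^\ast \divi(q) - E$ is effective, and $\Delta \equiv C - \frac{w}{d} H$. Since $C$ is nef, $0 \leq \Delta \cdot C = 1 - 4w/d$. This proves $d \geq 4w$.

We have $K_S + \Delta = \sigma^\ast(K_{\PP^2} + \frac{1}{d}\divi(q))$. So the integrability statement, which says that $(\PP^2, \frac1d \divi(q))$ is log canonical, follows from the next step.

\smallskip
\emph{Step 3: $(S,\Delta)$ is log canonical for every effective $\QQ$-divisor $\Delta \equiv C - \delta H$ with $\delta \geq 0$.}
Note that $\Delta \cdot C \leq 1$, $\Delta \cdot E_p = 1$ and $\Delta \cdot \Gamma \leq 0$. Suppose that $(S,\Delta)$ is not log canonical at $y$, and let $C_y$ be a member through $y$. The pair $(S,C_y)$ is log canonical. Let $\theta \geq 0$ be maximal with $\Delta - \theta C_y$ effective. Then $\theta < 1$, since otherwise $\Delta - C_y \equiv -\delta H$ would be effective, hence zero. The divisor $(\Delta - \theta C_y)/(1-\theta)$ satisfies the same hypotheses as $\Delta$, and by convexity it is not log canonical at $y$ either. So we may assume that some component of $C_y$ does not occur in $\Delta$. The failure of log canonicity implies $\mult_y \Delta > 1$.

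If $C_y$ is irreducible, then $\mult_y \Delta \leq \Delta \cdot C \leq 1$, a contradiction. So $C_y = \Gamma + E_p$. If $\Gamma$ does not occur in $\Delta$, then $\Delta$ is disjoint from $\Gamma$, and $E_p$ does not occur either. Thus $E_p$ does not occur in $\Delta$ in any case, and $\Delta \cdot E_p = 1$ forces $y \notin E_p$. Hence $y \in \Gamma$. Write $\Delta = \kappa \Gamma + \Delta'$, where $\Gamma$ does not occur in $\Delta'$. Then $2\kappa \leq \Delta \cdot E_p = 1$ and $\Delta' \cdot \Gamma \leq 2\kappa \leq 1$. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(S, \Gamma + \Delta')$ is log canonical near $\Gamma$. Then so is $(S,\Delta)$, a contradiction.
\end{proof}

Call $f \in A_{-w} \setminus \{0\}$, $w \geq 0$, \emph{admissible} if it has at least two distinct zeros on a general fibre of $\pi$. We write $|\omega|^2$ for the measure defined by $\omega$.

\begin{lemma}
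\label{lemvolume} \hfill
\begin{enumerate}
\item Every non-zero homogeneous function of negative weight is admissible, and so is $g(g-1)$ for non-constant $g \in A_0$.
\item If $f$ is admissible, then there are a non-zero form $\Lambda \in \CC[z]$ and real numbers $\nu > 0$ and $0 < \gamma_1 < \gamma_2$ such that
\[
\Xi := \frac{|\Lambda(z)|^{2\nu} \left( \|z\|^{2\gamma_1} + \|z\|^{2\gamma_2} \right)}{1 + |f|^2/\|z\|^2}
\]
satisfies $\int_M \Xi \, |\omega|^2 < \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f \neq 0$ be homogeneous with at most one distinct zero on a general fibre. Its prime factors in $A$ are homogeneous. In the localization $\CC(z)[u]$ of $A$ they are primes or units, so they have degree at most one. By Lemma \ref{lemlc} their weights are non-negative, and so is the weight of $f$. The statement on $g(g-1)$ holds because $g$ has positive degree.

(2) Let $-w$, $d$ and $q$ be the weight, degree and leading coefficient of $f$. From $d \geq \max(2,4w)$ we get $(w+1)/d \leq 1/2$. For general $z$ we have
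\[
f(z,u) = q(z) \prod_i (u - u_i(z))^{n_i}
\]
with distinct $u_i$ and all $n_i < d$. For general $z$ on the unit sphere, put
\[
I(z; c, \alpha) = \int_\CC |f(z,u)|^{-2c/d} (1 + |u|^2)^{\alpha} \, |du|^2 .
\]
The implied constants in the following estimates do not depend on $z$.

Fix $c_0 \in (1,3/2)$ with $c_0 n_i < d$ for all $i$, and let $\alpha_0 = (c_0 - 1)/2$. Each of the algebraic functions $1/q$, $u_i$ and $1/(u_i - u_j)$ satisfies a monic equation whose coefficients are homogeneous rational functions of $z$. If the form $\Lambda_0$ is a common denominator, then on the sphere these functions are bounded by $L = \mathrm{const}/|\Lambda_0(z)| \geq 2$. Split $\CC$ into the discs of radius $1/(2L)$ around the $u_i$, the rest of $\{|u| \leq 2L\}$, and $\{|u| > 2L\}$. Since $c_0 n_i < d$ and $c_0 - \alpha_0 > 1$, each part contributes at most a constant times a fixed power of $L$ to $I(z;c_0,\alpha_0)$. So for a suitable power $\Lambda$ of $\Lambda_0$,
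\begin{equation}
\label{eqabove}
I(z; c_0, \alpha_0) \lesssim |\Lambda(z)|^{-2} .
\end{equation}

Next, let $0 < c_1 < 1$ and $\alpha_1 = -2(1 - c_1)$. The inequality of arithmetic and geometric means gives $|f/q|^{-2c_1/d} \leq \sum_i \frac{n_i}{d} |u - u_i|^{-2c_1}$. By the rearrangement inequality, the integral of $|u - u_i|^{-2c_1}(1+|u|^2)^{\alpha_1}$ is largest for $u_i = 0$, and then it is finite. Hence
\begin{equation}
\label{eqbelow}
I(z; c_1, \alpha_1) \lesssim |q(z)|^{-2c_1/d} .
\end{equation}

Fix $\nu \in (0,1)$ with $\nu \deg \Lambda < 1/4$. For every $c_1 < 1$ close enough to $1$ we have $\nu \alpha_0 + (1-\nu)\alpha_1 \geq 0$. With $c = \nu c_0 + (1-\nu) c_1$, H\"older's inequality, \eqref{eqabove} and \eqref{eqbelow} yield
\begin{equation}
\label{eqhoelder}
|\Lambda(z)|^{2\nu} I(z; c, 0) \lesssim |q(z)|^{-2(1-\nu)c_1/d} .
\end{equation}
The right-hand side is integrable over the sphere by Lemma \ref{lemlc}.

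Put $\tau = c/d \in (0,1)$ and $\gamma = 1 - \nu \deg \Lambda - \tau(w+1)$. Then $\gamma > 0$ because $\tau(w+1) < 3/4$. Write a general point of $M$ as $(rz, r^{-4}u)$ with $\|z\| = 1$ and $r > 0$. Up to a constant, $|\omega|^2$ is the product of $r^{-2} \, dr/r$, the measure of the sphere, and $|du|^2$. At this point, the function $|f|/\|z\|$ has the value $|f(z,u)| \, r^{-(w+1)}$. So the radial integral of $|\Lambda|^{2\nu} \|z\|^{2\gamma} / (1 + |f|^2/\|z\|^2)$ is
\[
|\Lambda(z)|^{2\nu} \int_0^\infty \frac{r^{-2\tau(w+1)}}{1 + |f(z,u)|^2 r^{-2(w+1)}} \, \frac{dr}{r}
= \mathrm{const} \cdot |\Lambda(z)|^{2\nu} |f(z,u)|^{-2\tau} .
\]
By \eqref{eqhoelder}, this is integrable in $(z,u)$. Two different choices of $c_1$ give the exponents $\gamma_1 < \gamma_2$.
\end{proof}

The last lemma is the analogue for complete fields of the familiar passage to leading terms of locally nilpotent derivations, cf.\ \cite{LND}.

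\begin{lemma}
\label{lemleading}
Let $V = \sum_{j \geq e} V_j$ be a complete polynomial vector field on $M$, where $V_j$ has weight $j$. Then $V_e$ is complete.
\end{lemma}

\begin{proof}
Put $W_\lambda = \sum_j \lambda^{j-e} V_j$. For $\lambda \neq 0$ this is $\lambda^{-e}$ times the pull-back of $V$ under the action of $\lambda$. So its flow is defined and holomorphic for all $(t,x,\lambda) \in \CC \times M \times \CC^\ast$. Let $g \in A$ and $x \in M$. By Cauchy's estimates,
\[
\sum_{i \geq 0} \frac{r^i}{i!} \max_{|\lambda| = 1} |(W_\lambda^i g)(x)| < \infty \qquad \text{for all } r > 0 .
\]
Each $(W_\lambda^i g)(x)$ is a polynomial in $\lambda$, and $W_0 = V_e$. By the maximum principle, $\sum_i t^i (V_e^i g)(x)/i!$ is entire. Apply this to the coordinates of a closed embedding $M \subset \CC^m$. The local integral curve of $V_e$ through $x$ extends to an entire curve in $\CC^m$. By the identity theorem, the extension lies in $M$ and is an integral curve.
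\end{proof}

It remains to exclude complete fields of negative weight. We do so by a volume argument in the spirit of the equidimensional value distribution theory of Carlson and Griffiths \cite{CG}. Write $\langle \psi \rangle_r$ for the mean of a function $\psi$ over the circle $|t| = r$. The lemma on the logarithmic derivative \cite[Chapters 2 and 3]{Hay} says that a transcendental entire function $h$ satisfies
\begin{equation}
\label{eqlld}
\langle \log^+ |h''/h| \rangle_r = o\big( \langle \log^+ |h| \rangle_r \big)
\end{equation}
as $r \to \infty$ outside a set of finite measure. For a polynomial $h \neq 0$ the left-hand side is bounded for large $r$.

\begin{proof}[Proof of Theorem \ref{thmexample}]
By Lemma \ref{lemaffine}, Lemma \ref{lemleading} and Theorem \ref{thmdens}(1), it suffices to show that there is no complete $V \neq 0$ of weight $e < 0$. Suppose there is one, and let $\varphi_t$ be its flow.

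\smallskip
\emph{Step 1: $Vz = (Vz_1, Vz_2, Vz_3)$ is not constant.}
If $Vz = 0$, then $V = g\Theta$ with $g \in A_{e-4}$. By Lemma \ref{lemlc}, $g$ has degree greater than one, so $V$ is incomplete on a general fibre of $\pi$. If $Vz = \xi \in \CC^3 \setminus \{0\}$, then $U$, and hence $\widehat{Z}$, is invariant under translation by $\CC\xi$. This is false.

\smallskip
For $x \in M$ put $z(t) = \pi(\varphi_t(x))$ and $T(r) = \langle \log^+ \|z(t)\| \rangle_r$. For general $x$, no $z_i(0)$ vanishes, and the entire curve $z(t)$ is non-constant by Step 1. In particular $T(r) \geq \log r - O(1)$.

\smallskip
\emph{Step 2: there is an admissible $f$ such that, for general $x$, the function $\rho(t) = |f(\varphi_t(x))|/\|z(t)\|$ satisfies
\begin{equation}
\label{eqsmall}
\langle \log^+ \rho \rangle_r = o(T(r))
\end{equation}
outside a set of finite measure.}
If $V^2 z_i \neq 0$ for some $i$, take $f = V^2 z_i$, which has weight $1 + 2e < 0$. Then $\rho \leq |z_i''/z_i|$, and \eqref{eqsmall} follows from \eqref{eqlld} and the sentence after it. If $V^2 z = 0$, then by Step 1 some $g = Vz_i$ is a non-constant first integral of $V$, of weight $1 + e \leq 0$. Take $f = g$ if $e \leq -2$, and $f = g(g-1)$ if $e = -1$. Now $f(\varphi_t(x))$ is constant and $z(t)$ runs through an affine line that misses the origin, so $\rho$ is bounded. In all cases $f$ is admissible by Lemma \ref{lemvolume}(1).

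\smallskip
\emph{Step 3: the contradiction.}
Let $\Xi$ be given by Lemma \ref{lemvolume}(2). Write $\varphi_t^\ast \omega = J(t,x) \, \omega$, where $J$ is holomorphic and $J(0,x) = 1$, and put
\[
D_x(t) = \Xi(\varphi_t(x)) \, |J(t,x)|^2 .
\]
Since $\varphi_t$ is an automorphism of $M$, we have $\int_M D_x(t) \, |\omega|^2 = \int_M \Xi \, |\omega|^2 < \infty$ for every $t$. By Tonelli's theorem,
\[
\int_2^\infty \langle D_x \rangle_r \, \frac{dr}{r \log^2 r} < \infty
\]
for almost every $x$. Fix such an $x$ that is general as above and satisfies $\Lambda(z(0)) \neq 0$. Then $\langle D_x \rangle_r \leq \log^2 r$ outside a set of finite measure for $dr/r$. By concavity of the logarithm, $\langle \log D_x \rangle_r \leq 2 \log\log r$ for the same $r$. On the other hand,
\begin{align*}
\tfrac12 \log D_x(t) \geq{} & \nu \log |\Lambda(z(t))| + \gamma_1 \log \|z(t)\| + \log |J(t,x)| \\
& + (\gamma_2 - \gamma_1) \log^+ \|z(t)\| - \log^+ \rho(t) - \tfrac12 \log 2 .
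\end{align*}
The first three terms are subharmonic and finite at $t = 0$, so their means are bounded below. Together with \eqref{eqsmall}, this gives
\[
(\gamma_2 - \gamma_1) \, T(r) \leq o(T(r)) + \log\log r + O(1)
\]
along a sequence $r \to \infty$. This contradicts $T(r) \geq \log r - O(1)$.
\end{proof}

\begin{remark}
By Theorem \ref{thmdens}, the flexible manifold $M$ has $\mathcal{D}(M) \neq \CC[M]$. It also fails the algebraic volume density property with respect to $\omega$. Indeed, for non-zero $f \in A_{-w}$ with $w \geq 4$, the equation $\iota_V \omega = df \wedge dz_1 \wedge dz_2$ defines a non-zero divergence-free field $V$ of weight $3 - w < 0$.
\end{remark}

\begin{remark}
The projection onto a given weight is an integral over the unit circle in $\CC^\ast$, so it is continuous in the compact-open topology. Hence the Lie algebra generated by the complete polynomial vector fields on $M$ is not even dense among the holomorphic vector fields. Our proof says nothing about complete fields that are not polynomial, and it remains open whether $M$ has the holomorphic density property.
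\end{remark}

\end{document}
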